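# THE VACUUM ENERGY OF WESS-ZUMINO THEORIES ON ${\bf R}^3\times S^1$ TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider massive Wess-Zumino theories with $n$ chiral multiplets on ${\bf R}^3\times S^1$, in which each fermion obeys the boundary condition opposite to that of its scalar partner. For every even $n$ we give a theory with broken supersymmetry whose vacuum energy vanishes through $n/2$ loops, for all masses, couplings and radii, and is nonzero at $n/2+1$ loops. We show that this cannot be improved when the masses and couplings are independent parameters. A vacuum energy which vanishes through $n/2+1$ loops then vanishes to all orders, and this happens if and only if the theory is a supersymmetric theory on a circle of twice the length.

&nbsp;

A supersymmetric theory has no perturbative vacuum energy [1], whereas a field theory on a non simply connected space-time generally acquires a Casimir energy [2]. Das and Hott [3] studied the Wess-Zumino theory of one multiplet on ${\bf R}^3\times S^1$ and found that the vacuum energy cancels only if the bosons and the fermions obey the same boundary condition. Opposite conditions break supersymmetry by the Scherk-Schwarz mechanism [4], and with one multiplet the vacuum energy appears at one loop.

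Cancellations without supersymmetry have since been found in several settings. There are string compactifications with vanishing one loop vacuum energy [5-7], but whether this persists at higher loops is unsettled [7-9]. In adjoint QCD the cancellation holds to all orders, but only at large $N$ [10]. An exchange symmetry combined with Scherk-Schwarz conditions cancels one loop scalar masses in [11]. In the other direction, supersymmetry has been derived from a vanishing vacuum energy in some quantum mechanical models [12]. The closest work to ours is that of Arkani-Hamed, Cohen and Georgi [13]. They observed that supersymmetry can hold locally in the graph of interactions and be obstructed only by a long cycle, which postpones the vacuum energy to a high loop order. We use this idea. In their models the breaking is put into the Lagrangian, and the vacuum energy is quartically divergent and is only estimated.

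In this letter the Lagrangian is exactly supersymmetric, the number of fields is finite, and only the boundary condition breaks supersymmetry. We show that the vacuum energy can be postponed to any loop order. We then prove a converse of the nonrenormalization theorem, with the best possible bound on the order at which the cancellation must fail.

We take $n$ chiral superfields $\Phi_i=\phi_i+\sqrt2\,\theta\psi_i+\theta^2F_i$ with canonical kinetic terms and

$$W=\frac12\sum_i m_i\Phi_i^2+\text{cubic terms},\qquad m_i>0. \tag{1}$$

Let $e$ be the unit vector along the circle, which has length $L$. Each field is periodic or antiperiodic,

$$\phi_i(x+Le)=b_i\phi_i(x),\qquad \psi_i(x+Le)=f_i\psi_i(x),\qquad b_i,f_i=\pm1. \tag{2}$$

If $W$ contains $\Phi_i\Phi_j\Phi_k$, the Yukawa couplings are single valued only when $b_if_jf_k=f_ib_jf_k=f_if_jb_k=1$. It follows that $b_ib_jb_k=1$ and that the product $bf$ is the same for the three multiplets. The multiplets with $f=b$ thus decouple from those with $f=-b$. The former are supersymmetric and have no vacuum energy, so we set $f_i=-b_i$ from now on.

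The vacuum energy density is $-\ln Z$ per unit four-volume, and we denote its $\ell$ loop part by $E_\ell$. This is homogeneous of degree $2\ell-2$ in the cubic couplings. We use dimensional reduction with minimal subtraction at a scale $\mu$. The free determinants give

$$E_1=-\frac{2}{\pi^2L^2}\sum_i b_i\,m_i^2\sum_{w=1,3,5,\dots}\frac{K_2(wm_iL)}{w^2}. \tag{3}$$

At large $L$ the lightest uncancelled mass dominates. Hence $E_1$ vanishes for all $L$ if and only if each mass is shared equally between $b=+1$ and $b=-1$.

When this holds, $n$ is even and we can group the multiplets into $n/2$ *levels*. Level $a$ consists of two fields $\Phi_{a\pm}$ of mass $m_a$, with $b=\pm1$. If more than two fields share a mass, any such grouping may be used. We define $\Phi_{a0},\Phi_{a1}=(\Phi_{a+}\pm\Phi_{a-})/\sqrt2$ and let $U$ exchange $\Phi_{a0}$ and $\Phi_{a1}$. Then

$$W=\frac12\sum_a m_a\left(\Phi_{a0}^2+\Phi_{a1}^2\right)+\sum_t y_t\,(t+Ut),\qquad \Phi_{as}(x+Le,\theta)=\Phi_{a,1-s}(x,-\theta). \tag{4}$$

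Here $t$ runs over a list of cubic monomials, which we call *terms*, with $t$ and $Ut$ counted as one term. We fix an arbitrary list and regard the $m_a>0$ and the complex $y_t$ as independent parameters. Every theory (1) whose one loop energy vanishes for all $L$ belongs to a family of this kind.

To a set of terms we associate a signed graph. Its nodes are the terms and the levels, and each of the three factors $\Phi_{as}$ of $t$ gives an edge of sign $(-1)^s$ between $t$ and $a$. We call the set *frustrated* if this graph has a cycle whose signs multiply to $-1$. Equivalently, some $\Phi_{a0}$ is linked to $\Phi_{a1}$ by a chain of interactions from the set. If the set is not frustrated, all the signs can be made positive by exchanging $\Phi_{a0}\leftrightarrow\Phi_{a1}$ at some levels and $t\leftrightarrow Ut$ for some terms [14].

We will prove the following statements.

**(a)** If the list is not frustrated, the theory is a supersymmetric theory on a circle of length $2L$, and $E_\ell=0$ for all $\ell$.

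**(b)** Otherwise, let $d$ be the size of its smallest frustrated subset. Then $d\le n/2$, and $E_\ell=0$ for $\ell<d/2+1$. For some $\ell\le d+1$, $E_\ell$ is not identically zero as a function of $L$, the masses and the couplings.

**(c)** For even $n$, consider the ring model

$$W=\sum_{j\in{\bf Z}_n}\left(\tfrac12m_j\Phi_j^2+y_j\Phi_j^2\Phi_{j+1}\right),\qquad U\Phi_j=\Phi_{j+n/2}, \tag{5}$$

with $m_{j+n/2}=m_j$ and $y_{j+n/2}=y_j$. Then $E_1=\dots=E_{n/2}=0$, while $E_{n/2+1}$ is not identically zero.

Since $E_\ell$ is real analytic in the parameters, a nonzero $E_\ell$ vanishes only on a set of measure zero.

Let us first set up the Feynman rules. By (4), $\Phi_a\equiv\Phi_{a0}$ is periodic with period $2L$, and $\Phi_{a1}(x,\theta)=\Phi_a(x+Le,-\theta)$. We therefore have $n/2$ superfields on a circle of length $2L$, with a supersymmetric free action and vertices $y_t\int d^4x\,d^2\theta\;t$ and their conjugates. If the list is not frustrated, we can arrange that only $s=0$ occurs. The action is then local and supersymmetric on this circle.

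In general, the Euclidean momenta have $p^3=\pi\nu/L$ with integer $\nu$, and we write

$$\int_p=\frac1{2L}\sum_\nu\int\frac{d^3\hat p}{(2\pi)^3},\qquad G_a(p)=\frac1{p^2+m_a^2}.$$

The propagators, in chiral and antichiral coordinates, are

$$\langle\Phi_a\bar\Phi_a\rangle=G_a(p)\,K(p;\theta,\bar\theta),\qquad \langle\Phi_a\Phi_a\rangle=-m_aG_a(p)\,(\theta-\theta')^2, \tag{6}$$

together with the conjugate of the second. Here

$$K(p;\theta,\bar\theta)=e^{\theta\tilde p\bar\theta}=1+\theta\tilde p\bar\theta-p^2\theta^2\bar\theta^2,$$

the matrix $\tilde p$ is linear in $p$, and $\int d^2\theta\,\theta^2=1$. We call these kinetic lines and mass lines. A line is *negative* if its ends carry different values of $s$. It then has an extra factor $(-1)^\nu$, and $\theta$ is reversed at one end. The sign of a loop is the product of the signs of its lines.

A vacuum graph with no negative loop vanishes by the usual argument [1]. The change of variables $x\to x+Le$, $\theta\to-\theta$ at suitable vertices makes every line positive. Call a maximal set of vertices connected by mass lines a *cluster*. The mass lines equate the Grassmann coordinates within a cluster, and the momenta of the kinetic lines entering it add up to zero. The integrand is therefore unchanged when all the $\theta$ are shifted by a common constant, and the Grassmann integral is zero. If there are only antichiral vertices, we shift the $\bar\theta$ instead. Counterterms inherit the signs of the subgraphs that they replace, so the argument covers them too.

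A negative loop in a Feynman graph projects to a negative closed walk in the signed graph. Thus a monomial in the $y_t,\bar y_t$ can occur in $E_\ell$ only if the terms it involves form a frustrated set. This proves (a). It also shows that $E_\ell=0$ when $2\ell-2<d$.

In the ring model all $n/2$ terms are needed for frustration, so $d=n/2$. Moreover, $W$ is invariant when $\Phi_j$, $\Phi_{j+n/2}$ and $y_{j-1}=y_{j-1+n/2}$ change sign together. Each coupling and its conjugate must therefore occur, in total, an even number of times. A nonvanishing graph then has at least $n$ vertices, that is, at least $n/2+1$ loops. Statement (c) will now follow from (b).

It remains to show that frustration cannot be hidden by cancellations among graphs. Since the couplings are independent, it is enough to find one monomial with a nonzero coefficient. We keep only the $d$ terms of a smallest frustrated set. They lie on a negative cycle

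$$t_1,\ a_1,\ t_2,\ a_2,\ \dots,\ t_d,\ a_d=a_0 .$$

The levels $a_j$ are distinct, which proves $d\le n/2$. Let $x_j$ be the level of the third factor of $t_j$.

Suppose that $d\ge3$. A path joining two nodes of the cycle divides it into two cycles, one of which is negative. Minimality of $d$ therefore has two consequences.

First, $x_j$ is $a_{j-1}$, or $a_j$, or a level off the cycle. Otherwise both new cycles would have fewer than $d$ terms. If $x_j$ is on the cycle, the two factors of $t_j$ at that level are the same field, since $t_j$ alone is not frustrated.

Second, $x_i=x_j$ is possible only for neighboring terms, for the same reason. Three terms cannot have the same third level. This would require $d=3$, and one of the three resulting cycles with two terms would be negative.

Two neighbors with $x_j=x_{j+1}$ are not frustrated by themselves, so they can be written as $ABC$ and $ABD$, with two fields in common. We call them a *pair* and denote their couplings by $y,y'$. The levels of $A$ and $B$ occur in no other term of the set. The remaining terms are called *single*. With $u$ single terms and $k$ pairs, we have $d=u+2k$.

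The short cycles fit the same pattern. If $d=2$ and $x_1\ne x_2$, there are two single terms. If $d=2$ and $x_1=x_2$, the terms can be written as $ABC$ and $AB\,(UC)$, which is one pair closing on itself. If $d=1$, then $t=\Phi_{a0}\Phi_{a1}C$, and $t$ and $Ut$ have this same form with $y'=y$. We count both of these cases as $u=0$, $k=1$.

We also need to know the divergences. By superspace power counting [1], only $\bar\Phi\Phi$ self-energy subgraphs without mass lines diverge, and they do so logarithmically. A subgraph containing a negative loop has no overall divergence. It cannot shrink to a point, because the displacements along that loop add up to an odd multiple of $L$. A renormalized graph is a polynomial in $\ln\mu$ whose degree is at most the number of its divergent subgraphs. By dimensional analysis, an $E_\ell$ which vanishes for all masses and lengths at one $\mu$ does so at every $\mu$. It is therefore enough to find one nonzero coefficient of this polynomial.

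For $u\ge1$ we will use monomials in which each of the $d$ terms supplies two vertices. These have $d+1$ loops, and their graphs are easily listed. A negative loop must pass from each single term or pair to the next. The number of lines making this passage is even, so it is two. The two remaining legs of a single term are either joined into a *rung* between its two vertices, or form a positive loop at one vertex, which vanishes as $(\theta-\theta)^2=0$. The four vertices of a pair form either a connected box or two separate *bubbles*, each made of an $A$ line and a $B$ line between the two terms of the pair. The graph is thus a closed ladder, possibly with a half twist, with bubbles or boxes inserted.

Removing one line from such a graph leaves a negative loop, except possibly when $u=1$ and the line is the rung. A cut through two lines either isolates a string of bubbles or leaves a negative loop on each side. For $u\ge2$, then, only the bubbles can diverge.

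Let us take $u\ge2$ first, and number the couplings of the single terms $y_1,\dots,y_u$ in cyclic order. We choose the monomial

$$y_1^2\,\bar y_2^2\,y_3^2\cdots\bar y_u^2\quad(u\text{ even}),\qquad\quad y_1^2\,\bar y_2^2\cdots\bar y_{u-1}^2\,|y_u|^2\quad(u\text{ odd}), \tag{7}$$

multiplied by $(y\bar y')^2$ for each pair. The coefficient of $\ln^{2k}\mu$ comes only from graphs without boxes. In it, each bubble is replaced by a nonzero constant times $K$.

The Grassmann integrals can all be done with

$$\int d^2\bar\theta\;K(p;\theta,\bar\theta)\,K(-p;\theta',\bar\theta)=-p^2(\theta-\theta')^2 . \tag{8}$$

Call the string of lines and bubbles between two consecutive rungs a *rail*. By (8), a rail has the Grassmann structure of a single kinetic line or mass line, according to the chiralities of its ends. Its scalar factor is

$$R(p)=\text{const}\times(p^2)^j\prod G_a(p),$$

where the constant is nonzero and $j$ is smaller than the number of propagators. Thus $R$ has a fixed sign and falls at least as fast as $1/p^2$.

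For even $u$, every rung is a mass line and every rail is kinetic. The clusters are the rungs, and they form a ring in which chiral and antichiral clusters alternate. For odd $u$, the chiral vertex of the last term joins the cluster of the first term, and its antichiral vertex joins the cluster of term $u-1$. In both cases there are $c=\lfloor u/2\rfloor$ clusters of each kind, and none contains a loop.

The kinetic lines between consecutive clusters carry the same total momentum $P$ all around the ring, and their factors $K$ multiply to $K(\pm P)$. We can place the negative signs on the two lines of level $a$, where $a$ is the level following the first single term. Applying (8) $c$ times, we obtain

$$(-P^2)^c\int d^2\theta\,(\theta+\theta)^2=4(-P^2)^c .$$

Up to a positive combinatorial factor and a common nonzero constant, each graph is therefore the scalar integral

$$J=\int_{\rm loops}(-1)^{\nu_P}\,(-P^2)^c\prod_{\rm rails}R\;\prod_{\rm rungs}G . \tag{9}$$

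To see that the sum of these integrals is not zero, we multiply every mass other than $m_a$ by $\lambda$ and let $\lambda\to\infty$. At most one rung belongs to level $a$, since two such rungs would come from a pair. Each of the two negative lines then lies on a negative loop whose other lines are all heavy. Heavy propagators decay exponentially over distances of order $1/\lambda$. Up to exponentially small terms, the two negative lines must therefore stretch over a distance $L$, where they are smooth, while the rest of the ladder shrinks to a point.

The leading term is found by evaluating this remaining subgraph on ${\bf R}^4$ at zero external momenta, with the light mass set to zero. This is the leading term of the large mass expansion [15]. Any factor $(p^2)^j$ on a light rail becomes $(-m_a^2)^j$ at separated points. With a relative error that tends to zero, we obtain

$$J\simeq \mathcal A\,\big(\Box^c\,G_a^2\big)(Le),\qquad \mathcal A\propto\int\prod_{j=1}^{u-1}d^4p_j\,R_j(p_j)R'_j(p_j)\prod_{j=1}^{u}G_{(j)}(p_j-p_{j-1}), \tag{10}$$

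where $p_0=p_u=0$. Here $G_a(x)$ is the position space propagator on the circle of length $2L$, $R_j$ and $R'_j$ are the heavy rails, and $G_{(j)}$ are the rungs.

The integral converges in the ultraviolet, because every loop has at least four factors falling as $1/p^2$. It converges in the infrared, because at most one line is massless. Its integrand has a fixed sign, so $\mathcal A\neq0$. The limit (10) is the same for every graph, with or without the half twist, and so the graphs add.

Finally, $G_a(x)=\sum_w\Delta(x+2wLe)$, where $\Delta$ is the propagator on ${\bf R}^4$. For $m_aL\gg1$, the two images $\Delta(x)$ and $\Delta(x-2Le)$ dominate near $x=Le$. On the square of either image, $\Box$ acts as $4m_a^2$ to leading order. In their product the exponent $m_a(|x|+|x-2Le|)$ is stationary, so this contribution is smaller by at least a factor $1/m_aL$. Therefore

$$\big(\Box^c\,G_a^2\big)(Le)=2\,(4m_a^2)^c\,\Delta(Le)^2\left[1+O(1/m_aL)\right]\neq0 . \tag{11}$$

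This proves that $E_{d+1}$ is not identically zero when $u\ge2$.

Next, let $u=0$. We take the monomial $\prod y\bar y'$, with one factor for each pair, which occurs at $k+1$ loops. The graph is a single negative ring of $k$ bubbles, joined by kinetic lines of distinct levels with masses $m_1,\dots,m_k$. For $d=1$ there is also a graph with two negative one-vertex loops, but it is finite. By (8) and partial fractions, the coefficient of $\ln^k\mu$ is a nonzero multiple of

$$\int_p(-1)^\nu\prod_{i=1}^k\frac{-p^2}{p^2+m_i^2}=\sum_{i=1}^k\frac{m_i^{2k}\,G_i(Le)}{\prod_{j\ne i}(m_j^2-m_i^2)} . \tag{12}$$

For distinct masses the lightest one dominates at large $L$, so this is not zero. Thus $E_{k+1}$ does not vanish identically, and $k+1\le d+1$. For even $d$, this case also shows that the lower bound $d/2+1$ in (b) is attained.

The last case is $u=1$. We take the monomial $|y_1|^2\prod|yy'|^2$. The only subgraphs that can diverge are the $2k$ bubbles and the self-energy graph obtained by removing the rung. All $2k+1$ of them diverge only when both rails run from the chiral to the antichiral vertex of the single term and contain no mass lines. This fixes the graph.

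At large loop momentum $q$, each bubble gives a nonzero constant times $\ln(\mu^2/q^2)$. The leading logarithm of the enclosing self-energy is then proportional to

$$\int^{\mu^2}\frac{dq^2}{q^2}\,\ln^{2k}\frac{\mu^2}{q^2}=\frac{\ln^{2k+1}\mu^2}{2k+1}+\text{lower powers of }\ln\mu . \tag{13}$$

The rung closes this self-energy into a negative ring with one insertion. The coefficient of $\ln^{2k+1}\mu$ is therefore a nonzero multiple of $m^2G(Le)$, as in (12), where $m$ and $G$ belong to the rung. Hence $E_{d+1}$ is again not identically zero. This completes the proof of (b), and with it that of (c).

We add two remarks on the ring model. For $n\ge4$, its cubic terms are invariant under a ${\bf Z}_{2^n-1}$ symmetry under which $\Phi_j$ has charge $(-2)^j$, and these charges are all different. The wave function counterterms do not depend on the masses and are therefore diagonal. The form (5) is thus preserved by renormalization, and the cancellation requires no tuning.

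The argument for (a) also applies to graphs with external lines. Any contribution involving fewer than $d$ different terms belongs to a supersymmetric theory on the circle of length $2L$. In the ring model, the absence of tadpoles and the supersymmetric relations among two point functions, which were found in [3] for equal boundary conditions, therefore hold for opposite ones at all orders below $n/2$ in the couplings. Yet the boundary condition reverses the supercharge, and the nonzero $E_{n/2+1}$ shows that no other supersymmetry takes its place.

To conclude, equal boundary conditions for bosons and fermions are not necessary for the vacuum energy to cancel through any given finite order. For the families (4), cancellation to all orders is equivalent to supersymmetry on the doubled circle. With $n$ multiplets it is enough to check $n/2+1$ loops, and no smaller number suffices. Our converse is perturbative, assumes nonzero masses, and does not exclude accidental cancellations on a set of parameters of measure zero. Whether a similar bound holds in the presence of gauge fields or gravity, where it would bear on the string constructions [5-7], remains open.
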